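\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{nota}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathord{+}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[Singular components of Springer fibers]{Singular components of Springer fibers in all Lie types:\\ reduction to rank one and the spherical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

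\begin{abstract}
Let $u$ be a nilpotent element of a simple Lie algebra and let $H$ be a maximal torus of its centralizer. We prove that a component of the Springer fiber $\B_u$ is smooth if and only if its fixed loci under the subtori of codimension one of $H$ are smooth. We then determine the singular components for every spherical nilpotent orbit of every simple Lie algebra. In type $A$, the spherical orbits are those with two columns.
\end{abstract}

\maketitle

Let $G$ be a simple complex algebraic group of adjoint type and let $u$ be a nilpotent element of its Lie algebra $\g$. The Borel subalgebras containing $u$ form a projective variety $\B_u$, the {\em Springer fiber} of $u$. We study the problem of deciding which irreducible components of $\B_u$ are singular.

\medskip

For $\g=\mathfrak{sl}_n$ and $u^2=0$, Fresse \cite{F09} solved this problem by counting the torus-fixed flags of a component which are adjacent to one distinguished flag. In the same setting, Fresse and Melnikov \cite{FM11} listed the smooth components (see also \cite{Cu}), and the singular loci were described in \cite{F12,MM}. In other types, there are results on the normality of components and orbit closures for elements of square zero or of height two \cite{PS,BP,Ja}, on the Borel orbits of such elements \cite{BM,GMP}, and on the existence of smooth components \cite{FM18}. A classification of the singular orbital varieties of square zero in type $C$ is announced in \cite{BM}. We have not seen it, and in that type a singular orbital variety can correspond to smooth components \cite{FM18}.

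\medskip

Section 1 collects standard facts. In section 2, both $\g$ and $u$ are arbitrary. Let $H$ be a maximal torus of the centralizer $Z(u)\subset G$.

\begin{theoA}
Suppose $H\neq1$. A component $\K\subset\B_u$ is smooth if and only if $\K^{H'}$ is smooth for every subtorus $H'\subset H$ of codimension one.
\end{theoA}

The connected components of $\B_u^{H'}$ are Springer fibers of a Levi subalgebra, in whose derived algebra $u$ has a centralizer of rank at most one. The proof uses a finite equivariant projection, as in Brion's work on rational smoothness \cite{Br}, and propagates smoothness along stable curves, an idea familiar from \cite{CK}. The additional point is that $\K$ is Lagrangian, which forces the projection to have degree one.

\medskip

From section 3 on, the orbit of $u$ is spherical. Its torus-fixed points are described by certain sets $\Gamma$ of pairwise orthogonal positive roots. Let $e_\Gamma$ be the sum of the corresponding root vectors, and let $p_\Gamma$ be the polynomial $\prod_{\gamma\in\Gamma}\gamma$.

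\begin{theoB}
Suppose that $\g$ is simply laced and $u$ has height two. Each orbital variety $\V$ of the orbit of $u$ has a generic point $e_{\Gamma_\V}$, the polynomials $p_{\Gamma_\V}$ are linearly independent, and
\[p_\Gamma=\sum_\V m(\Gamma,\V)\,p_{\Gamma_\V}\qquad\mbox{with }m(\Gamma,\V)\in\mathbb{Z}_{\geq0}.\]
The point $e_\Gamma$ lies in $\V$ if and only if $m(\Gamma,\V)>0$, and it is a singular point of $\V$ if and only if $m(\Gamma,\V)>1$. There is a set $\Gamma_0$, independent of $\V$, such that the component of $\B_u$ attached to $\V$ is singular if and only if $m(\Gamma_0,\V)>1$.
\end{theoB}

In type $A$, the set $\Gamma_0$ is Fresse's distinguished flag. The basis $(p_{\Gamma_\V})$ and its positivity are classical in type $A$, and such bases were studied combinatorially by Green and Xu \cite{GX,Gr}. What we add is the geometric meaning of the coefficients.

\medskip

In section 4 we treat all the remaining spherical orbits. The outcome, Theorem \ref{main}, determines the singular components for every spherical $u$ in every simple Lie algebra. We do not obtain a complete criterion for non-spherical $u$. In particular, Theorem A gives no information when $Z(u)$ itself has rank at most one.

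\begin{nota}
Fixed loci and intersections are taken with their reduced structure. We fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with roots $\Phi\supset\Phi^+$, Weyl group $W$, highest root $\theta$, root vectors $e_\gamma$ and nilradical $\n$. Simple roots $\alpha_i$ and coordinates $\eps_i$ are those of Bourbaki, and $\n_i$ is the nilradical of the maximal parabolic subalgebra attached to $\alpha_i$. We set $\Or=G\cdot u$. In classical types, $(v_{\pm i})$ is a hyperbolic system of weight vectors of the natural module $E$, and the standard flag is $F_i=\langle v_1,\ldots,v_i\rangle$. Data on nilpotent orbits and Springer representations are taken from \cite[\S13]{Ca}.
\end{nota}

\section{The geometry of $\B_u$ and of orbital varieties}

\subsection{Components and orbital varieties}

The irreducible components of $\Or\cap\n$ are called {\em orbital varieties}. We use the following facts.

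\smallskip
(F1) Orbital varieties are Lagrangian for the form $\omega_x([a,x],[b,x])=(x,[a,b])$ on $\Or$ \cite[3.3.7]{CG}. Likewise, $\B_u$ is Lagrangian in the resolution of the Slodowy slice at $u$, a smooth symplectic variety on which $H$ acts preserving the form \cite[\S2.1]{Gi}. Subvarieties of isotropic varieties are isotropic \cite[1.3.30]{CG}.

\smallskip
(F2) Let $\widetilde\Or=G/Z(u)^\circ$. The smooth maps $g\mapsto gB$ and $g\mapsto g^{-1}Z(u)^\circ$ match the components of $\B_u$ with those of the preimage of $\Or\cap\n$ in $\widetilde\Or$, and this bijection preserves smoothness. In the same way, closed $Z(u)$-stable subsets of $\B_u$ correspond to closed $B$-stable subsets of $\Or\cap\n$. Thus orbital varieties correspond to $Z(u)$-orbits of components, and a $Z(u)$-stable component is smooth exactly when its orbital variety is (see \cite[Proposition 1]{FM18}).

\smallskip
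(F3) If the $\alpha_i$-coordinate vanishes on an orbital variety $\V$, then $\V$ is stable under the corresponding minimal parabolic subgroup, since its saturation is irreducible and contained in $\Or\cap\n$.

\smallskip
(F4) If $\V'\subset\Or$ is an orbital variety of a standard Levi subalgebra, then the closure of $B\V'$ in $\Or$ is an orbital variety. Indeed, if $L$ is the Levi subgroup, $\mathfrak r$ the nilradical and $x\in\V'$, then $\dim\Or=\dim Lx+2\dim[\mathfrak r,x]$.

\smallskip
(F5) Let $\Or$ be $(3,2,2,1)$ in $D_4$, $3A_1$ in $E_6$ or $E_8$, $(3A_1)'$ in $E_7$, $A_1+\widetilde A_1$ in $F_4$, or $\widetilde A_1$ in $G_2$. Grade $\g$ by $\theta^\vee$. Then $\V_\theta=\Or\cap(\g_1\oplus\C e_\theta)$ equals $Q+\C e_\theta$, where $Q$ is the dense orbit of the Levi subgroup in the invariant quartic hypersurface of $\g_1$ (see \cite{Ro}). As $\dim\g_1=\frac12\dim\Or$, this is a smooth orbital variety.

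\subsection{Two consequences of the Lagrangian property}

\begin{lemma}\label{fixed}
Let a diagonalizable group $S$ act on a smooth symplectic variety $X$, preserving the form. Let $Y$ be an $S$-stable Lagrangian subvariety, smooth at $x\in Y^S$. Then, near $x$, the set $Y^S$ is smooth and Lagrangian in $X^S$.
\end{lemma}

\begin{proof}
The set $Y^S$ is smooth at $x$, with tangent space $(T_xY)^S$. The invariants of an $S$-stable Lagrangian subspace of $T_xX$ are Lagrangian in $(T_xX)^S$.
\end{proof}

When $X=\Or$ and $S\subset T$, the connected component of $\Or^S$ through $x$ is the orbit $Mx$, where $M=Z_G(S)^\circ$. So a smooth orbital variety meets $Mx$ in a disjoint union of smooth orbital varieties of $M$.

\begin{lemma}\label{lines}
Let $\gamma=\beta+\beta'$ be a root which is a sum of two roots. Let $x=e_\gamma+y\in\Or$, where $y$ commutes with $e_{-\beta}$ and $e_{-\beta'}$. A Lagrangian subvariety of $\Or$ containing the lines $x+\C e_\beta$ and $x+\C e_{\beta'}$ is singular. The same holds in $\widetilde\Or$ for lifts of these lines through a common point.
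\end{lemma}

\begin{proof}
Up to nonzero scalars, $e_\beta=[e_{-\beta'},x]$ and $e_{\beta'}=[e_{-\beta},x]$. Hence $\omega_x(e_\beta,e_{\beta'})$ is a nonzero multiple of $(e_\gamma,e_{-\gamma})$, and the tangent space is not isotropic.
\end{proof}

\section{Reduction to subtori of codimension one}

\subsection{A local criterion}

In this subsection $H$ is any nontrivial torus. The letter $H'$ always denotes a subtorus of codimension one.

\begin{lemma}\label{curve}
Let $x$ be a fixed point of an affine $H$-variety $Y$, with $\dim_xY>0$. Then some irreducible curve of $Y$ through $x$ is fixed pointwise by some $H'$.
\end{lemma}

\begin{proof}
Take a closed irreducible $H$-stable subvariety $C\ni x$ of minimal positive dimension. Some nonzero $H$-eigenfunction on $C$ vanishes at $x$. The components of its zero set are $H$-stable of codimension one, so $\dim C=1$. The $H$-orbits in $C$ have dimension at most one, whence the claim.
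\end{proof}

\begin{proposition}\label{local}
Let $H$ act on a smooth symplectic variety $X$, preserving the form. Let $Y\subset X$ be a closed irreducible $H$-stable Lagrangian subvariety and let $x\in Y^H$. Assume: \\
(a) $Y^{H'}$ is smooth at $x$ for every $H'$; \\
(b) for some $H'$, the component of $Y^{H'}$ through $x$ contains a smooth point of $Y$. \\
Then $Y$ is smooth at $x$.
\end{proposition}

\begin{proof}
Set $\Lambda=\sum_{H'}T_x(Y^{H'})\subset T_xX$. By (a), all the summands have the same $H$-invariants, namely $T_x(Y^H)$. A nonzero weight vanishes on exactly one $H'$. Therefore $\Lambda^{H'}=T_x(Y^{H'})$ for every $H'$, and this space is isotropic by (F1). Two weight vectors are orthogonal unless their weights are opposite, in which case they lie in a common $\Lambda^{H'}$. So $\Lambda$ is isotropic, and $\dim\Lambda\leq\dim Y$.

Replace $X$ by an $H$-stable affine neighborhood of $x$. By complete reducibility, there is an equivariant morphism $f:Y\to\Lambda$ with $f(x)=0$ whose differential is the identity on $\Lambda$. Each restriction $Y^{H'}\to\Lambda^{H'}$ is \'etale at $x$. By Lemma \ref{curve}, the point $x$ is thus isolated in $f^{-1}(0)$. Hence $\dim\Lambda=\dim Y$, the space $\Lambda$ is Lagrangian, and $f$ restricts to a finite branched covering from a small analytic neighborhood $U$ of $x$ onto a neighborhood of $0$. Let $\mu$ be its degree. As $\Lambda$ is normal, it suffices to prove $\mu=1$.

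Take $H'$ as in (b). We may assume that $f$ is an open embedding of $U\cap Y^{H'}$ into $\Lambda^{H'}$. By (b), there is a point $y\in U\cap Y^{H'}$ at which $Y$ is smooth. The points of $U\cap f^{-1}(f(y))$ are isolated in the $H'$-stable set $f^{-1}(f(y))$, so they are $H'$-fixed, so they equal $y$. Hence $\mu$ is the length at $y$ of the scheme-theoretic fiber of $f$.

Decompose $\Lambda=\Lambda^{H'}\oplus N$ and $T_yY=(T_yY)^{H'}\oplus N'$ as $H'$-modules, and write $f=(f_0,f_1)$ accordingly. The map $f_0$ is a submersion at $y$. So $Y_1=f_0^{-1}(f_0(y))$ is smooth at $y$ with tangent space $N'$, and $f_1:Y_1\to N$ has an isolated zero of length $\mu$ at $y$. Shrink $Y_1$ equivariantly so that it is smooth and $y$ is the only zero. The top $H'$-equivariant Chern class of the bundle $Y_1\times N$ is then $\mu[y]$. Restricting to $y$ gives
\[\prod(\mbox{weights of }N)=\mu\prod(\mbox{weights of }N').\]
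The spaces $T_xX$ and $T_yX$ are isomorphic $H'$-modules, because $x$ and $y$ lie in one connected component of $X^{H'}$. Since $\Lambda$ and $T_yY$ are Lagrangian, we get $N\oplus N^*\cong N'\oplus N'^*$. The two nonzero products above therefore agree up to sign, and $\mu=1$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}

If $\K$ is smooth, then by (F1) and Lemma \ref{fixed} each $\K^{H'}$ is a disjoint union of smooth components of $\B_u^{H'}$. Conversely, suppose that every $\K^{H'}$ is smooth.

We first find one smooth fixed point. Choose an $\mathfrak{sl}_2$-triple containing $u$ and commuting with $H$. Let $\lambda$ be its cocharacter and $P$ the associated parabolic subgroup. By \cite[\S3]{DLP}, the intersection of $\B_u$ with each $P$-orbit of $G/B$ is smooth. Let $\mathcal P$ be the $P$-orbit containing the generic point of $\K$. Then $\K^\circ=\K\cap\mathcal P$ is open in $\K$ and is a connected component of $\B_u\cap\mathcal P$, so it is smooth. The cocharacter $\lambda$ rescales $u$, hence preserves $\K$, and it contracts $\mathcal P$ onto the projective variety $\mathcal P^\lambda$. So $\K\cap\mathcal P^\lambda$ is nonempty, projective and $H$-stable. Thus $\K^\circ$ contains an $H$-fixed point.

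Next, any two points $x,x'\in\K^H$ lie on a connected curve of $\K$. The closure of the $H$-orbit of this curve in the Chow variety contains a fixed point. Its support is a connected $H$-stable curve through $x$ and $x'$. Each component of this curve is fixed pointwise by some $H'$, and distinct components meet in $H$-fixed points. We conclude:
\begin{quote}
$(*)$ any two points of $\K^H$ are linked by a chain in $\K^H$ whose consecutive terms lie in one connected component of some $\K^{H'}$.
\end{quote}
By Proposition \ref{local}, smoothness of $\K$ propagates along such chains. So the singular locus of $\K$ is a projective $H$-variety without fixed points, and it is empty.\qed

\begin{corollary}
Let $\g=\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$, and suppose that each size of Jordan block of $u$ occurs an even number of times. Then every rationally smooth component of $\B_u$ is smooth.
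\end{corollary}

\begin{proof}
The element $u$ is regular in a Levi subalgebra $\bigoplus\mathfrak{gl}_{a_i}$, so $\B_u^H$ is finite. The connected components of $\B_u^{H'}$ are points or two-row Springer fibers of type $A$, $C$ or $D$. The irreducible components of these are smooth \cite{Fu,ILW}. Decomposing the centralizer of $u$ in $\g$ under $H$ gives $\dim\B_u=\sum_{H'}\dim\B_u^{H'}$.

Let $\K$ be rationally smooth. By \cite[\S1.1]{Br}, each $\K^{H'}$ is rationally smooth, hence locally irreducible, and $\dim\K=\sum_{H'}\dim_x\K^{H'}$ for $x\in\K^H$. So $\K^{H'}$ is a disjoint union of components of $\B_u^{H'}$, and Theorem A applies.
\end{proof}

\section{Fixed points of the components in the spherical case}

From now on $u\neq0$ and $\Or$ is spherical. By Panyushev \cite{Pa}, this is equivalent to $(\mathrm{ad}\,u)^4=0$, and also to the existence of a set $J$ of pairwise orthogonal simple roots with $e_J\in\Or$. One says that $u$ has {\em height two} if $(\mathrm{ad}\,u)^3=0$.

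\subsection{Admissible sets and their splittings}

Call $\Gamma\subset\Phi^+$ {\em admissible} if it is $W$-conjugate to $J$. The only roots in its linear span are then $\pm\Gamma$, and $H_\Gamma=(\bigcap_{\gamma\in\Gamma}\ker\gamma)^\circ$ is a maximal torus of $Z(e_\Gamma)$. For $u=e_J$, the $H_J$-fixed points of $\B_u$ are the $wB$ with $w^{-1}J\subset\Phi^+$. By (F2), every nonempty closed $B$-stable subset of $\Or\cap\n$ thus contains some $e_\Gamma$. Distinct sets $\Gamma$ give distinct $B$-orbits, because the image in $T$ of a maximal torus of the stabilizer in $B$ depends only on the orbit, and $H_\Gamma$ determines $\Gamma$. For an orbital variety $\V$, put
\[\Sigma(\V)=\{\Gamma\mbox{ admissible}:e_\Gamma\in\V\}.\]

Let $H'\subset H_\Gamma$ have codimension one and let $M=Z_G(H')$. If $M$ has roots outside $\pm\Gamma$, its Dynkin diagram is obtained from $\Gamma$ by adding one node. We call the irreducible factor of its root system containing this node a {\em star} of $\Gamma$. Up to a torus factor, $Me_\Gamma\cap\n$ is the analogous variety for the star. In the simply laced case a star has type $A_1$, $A_2$, $A_3$ or $D_4$, and $D_4$ does not occur in height two.

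If there is no star, or if it has type $A_1$, then $Me_\Gamma\cap\n=Te_\Gamma$. In types $A_2$ and $A_3$, write the positive roots of the star as $a_i-a_j$ with $i<j$. We then deal with strictly upper triangular matrices of Jordan type $(2,1)$ or $(2,2)$. These form two smooth orbital varieties and three Borel orbits: two open ones and their common boundary. The orbits are represented by the following sets of roots.
\[
\begin{array}{c|c|cc}
 & \mbox{closed orbit} & \multicolumn{2}{c}{\mbox{open orbits}}\\ \hline
A_2 & \{a_1-a_3\} & \{a_1-a_2\} & \{a_2-a_3\}\\
A_3 & \{a_1-a_3,\,a_2-a_4\} & \{a_1-a_2,\,a_3-a_4\} & \{a_1-a_4,\,a_2-a_3\}
\end{array}
\]
Suppose that $\Gamma$ represents the closed orbit. Replace its roots lying in the star by those of each open orbit. We obtain two admissible sets $\Gamma',\Gamma''$, and we call $(\Gamma',\Gamma'')$ a {\em splitting} of $\Gamma$. The table and Lemma \ref{fixed} give the following.

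\begin{lemma}\label{split}
Let $(\Gamma',\Gamma'')$ be a splitting of $\Gamma$. Then $p_\Gamma=p_{\Gamma'}+p_{\Gamma''}$, and $e_\Gamma$ lies in the boundaries of $Be_{\Gamma'}$ and $Be_{\Gamma''}$. An orbital variety containing both $e_{\Gamma'}$ and $e_{\Gamma''}$ is singular at $e_\Gamma$.
\end{lemma}

\subsection{Proof of Theorem B}

In this subsection $\g$ is simply laced and $u$ has height two. The group $Z(u)$ is then connected.

\begin{lemma}\label{climb}
Let $Y\subset\Or\cap\n$ be closed, irreducible and $B$-stable. Suppose that $e_\Gamma\in Y$ and that $Be_\Gamma$ is not dense in $Y$. Then $\Gamma$ has a splitting with a term $\Gamma'$ such that $e_{\Gamma'}\in Y$.
\end{lemma}

\begin{proof}
Let $S$ be an $H_\Gamma$-stable complement in $\n$ to the tangent space of $Be_\Gamma$. The slice $e_\Gamma+S$ meets $Y$ in positive dimension at $e_\Gamma$, while $e_\Gamma$ is isolated in its intersection with $Be_\Gamma$. Lemma \ref{curve} gives a curve in $Y$ through $e_\Gamma$, not contained in $Be_\Gamma$, and fixed by some $H'$. This curve lies in $Me_\Gamma\cap\n$. So the Borel orbit of $e_\Gamma$ is not open in that variety, and the curve meets one of the two open orbits of the table.
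\end{proof}

By iteration, every $B$-orbit of $\Or\cap\n$ contains some $e_\Gamma$ (this is known, see \cite{GMP}). Each orbital variety $\V$ has a dense orbit $Be_{\Gamma_\V}$, and the sets $\Gamma_\V$ are exactly the admissible sets with no splitting. Moreover, $\Gamma\in\Sigma(\V)$ if and only if $\Gamma_\V$ can be reached from $\Gamma$ by successive splittings.

\medskip

{\em The coefficients.} By Lemma \ref{split}, any process of repeated splitting terminates, and it writes $p_\Gamma$ as a sum of polynomials $p_{\Gamma_\V}$. These polynomials therefore span the Macdonald representation generated by $p_J$. Its dimension equals the number of orbital varieties, that is, the dimension of the Springer representation of $u$. Indeed, by \cite[\S\S11.2, 11.4, 13.3]{Ca}, both numbers are:
\begin{itemize}
\item $\binom nk-\binom n{k-1}$ for rank $k$ in $\mathfrak{sl}_n$;
\item $\binom nk$ for $(2^{2k},1^l)$ in $\mathfrak{so}_{2n}$, halved if $l=0$, and $n-1$ for $(3,1^{2n-3})$;
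\item $6,7,8$ for $A_1$ and $20,27,35$ for $2A_1$ in $E_6,E_7,E_8$, and $21$ for $(3A_1)''$ in $E_7$.
\end{itemize}
So the $p_{\Gamma_\V}$ form a basis. The coefficients $m(\Gamma,\V)$ are nonnegative integers which do not depend on the splittings chosen. It follows that $m(\Gamma,\V)>0$ if and only if $\Gamma\in\Sigma(\V)$.

\medskip

{\em Smooth points.} Let $\Gamma\in\Sigma(\V)$. We show, by induction on the codimension of $Be_\Gamma$, that $\V$ is smooth at $e_\Gamma$ if and only if $m(\Gamma,\V)=1$. This is clear for $\Gamma_\V$. Otherwise, choose a splitting $(\Gamma',\Gamma'')$ with $\Gamma'\in\Sigma(\V)$.

If $\V$ is smooth at $e_\Gamma$, it is smooth at $e_{\Gamma'}$, and $\Gamma''\notin\Sigma(\V)$ by Lemma \ref{split}. Hence $m(\Gamma,\V)=m(\Gamma',\V)=1$.

Conversely, let $m(\Gamma,\V)=1$. Then exactly one term of each splitting of $\Gamma$ belongs to $\Sigma(\V)$. So near $e_\Gamma$ each $\V^{H'}$ is either an open Borel orbit or one of the two smooth orbital varieties of a star. This is hypothesis (a) of Proposition \ref{local}. Also $m(\Gamma',\V)=1$, so $\V$ is smooth at $e_{\Gamma'}$, which gives hypothesis (b). Hence $\V$ is smooth at $e_\Gamma$.

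\medskip

{\em The set $\Gamma_0$.} It remains to see that $\Or\cap\n$ has only one closed $B$-orbit $Be_{\Gamma_0}$, since every nonempty singular locus then contains it. Let $P=LU$ be as in section \ref{proofA}. In height two, $U$ is a normal unipotent subgroup of $Z(u)$. A closed $Z(u)$-orbit in $G/B$ is thus fixed pointwise by $U$, so it lies in the flag variety of $L$. Up to isogeny and to factors acting transitively, the inclusion $Z(u)\cap L\subset L$ is one of
\[SL_k\subset SL_k\times SL_k,\quad Sp_{2k}\subset SL_{2k},\quad SO_{2k-1}\subset SO_{2k},\quad F_4\subset E_6.\]
Each of these symmetric subgroups has a single closed orbit on the flag variety. We conclude by (F2).\qed

\begin{example}
For $(2,2,1,1)$ in $\mathfrak{sl}_6$, the basis consists of the $\alpha_i\alpha_j$ with $|i-j|\geq2$ and the $\alpha_i(\alpha_{i-1}+\alpha_i+\alpha_{i+1})$. In $p_{\Gamma_0}=(\alpha_1+\cdots+\alpha_4)(\alpha_2+\cdots+\alpha_5)$, the element $\alpha_2\alpha_4$ has coefficient $2$. This is the singular component of Vargas, discussed in \cite{F09}.

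For $(2^4,1^2)$ in $\mathfrak{so}_{10}$, we have $p_{\Gamma_0}=(\eps_1+\eps_4)(\eps_2+\eps_3)$, which expands as
\begin{multline*}
2(\eps_1-\eps_2)(\eps_3-\eps_4)+(\eps_1-\eps_4)(\eps_2-\eps_3)+\sum_\pm(\eps_2\pm\eps_5)(\eps_3-\eps_4)\\
+\sum_\pm\big[(\eps_1-\eps_2)+(\eps_2-\eps_3)+(\eps_2+\eps_3)\big](\eps_4\pm\eps_5).
\end{multline*}
So exactly one of the ten components is singular.
\end{example}

\section{Characterization of singular components}

\subsection{Statement of the result}

For $\g=\mathfrak{sp}_{2n}=S^2E$, the spherical elements are those of square zero. A {\em diagram} is a word $D$ of length $n$ made of matched parentheses and of letters $0$ and $\p$, such that no $0$ or $\p$ is enclosed by parentheses and every $0$ precedes every $\p$. Put
\[u_D=\sum_{i<j\ \mathrm{matched}}v_iv_{-j}+\sum_{D_i=\p}v_i^2.\]
By the classification and dimension formula of \cite{BM}, the orbital varieties of square zero are exactly the closures $\V_D$ of the orbits $Bu_D$. The components attached to $\V_D$ are isomorphic, and we write $\K_D$ for one of them. Let $N_a$ be the word formed by $a$ nested pairs of parentheses. If $D$ begins with a parenthesis, delete it and change its partner into $0$. Repeating this as long as possible gives the {\em reduction} of $D$.

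By \cite{Pa}, the following list covers all nonzero spherical orbits.

\begin{theorem}\label{main}
(a) If $\g$ is simply laced and $u$ has height two, the component attached to $\V$ is singular if and only if $m(\Gamma_0,\V)>1$.

(b) In $\mathfrak{sp}_{2n}$, the component $\K_D$ is smooth if and only if the reduction of $D$ is
\[0^i\p^j,\qquad \p^jN_a,\qquad\mbox{or}\qquad 0^iN_a0^j\ \mbox{ with $i=1$ or $a=1$.}\]

(c) For $(3,2^{2k},1^l)$ in $\mathfrak{so}_{2n+1}$, $k\geq0$, the components correspond to the orbital varieties $\V'$ of an orbit of type $(2^{2k+2},1^l)$ in $\mathfrak{so}_{2n+2}$. The component attached to $\V'$ is singular if and only if $m(\Gamma,\V')>1$ for some $\Gamma\not\subset\{\eps_i+\eps_j:i<j\leq n\}$. For $\widetilde A_1$ in $F_4$, the components correspond to the six nodes of $E_6$, and the smooth ones to the three end nodes.

(d) For $(2^{2k},1^l)$ in $\mathfrak{so}_{2n+1}$, $k\geq1$, and for $(3,2^{2k-2},1^l)$ in $\mathfrak{so}_{2n}$, $k\geq2$, the only smooth component is the one attached to $\Or\cap\n_k$. For $3A_1$ in $E_6,E_8$ and $(3A_1)'$ in $E_7$, the only smooth component is the one attached to $\V_\theta$. For $4A_1$ in $E_7,E_8$, all components are singular.

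(e) For $A_1+\widetilde A_1$ in $F_4$, exactly two of the nine components are smooth, those attached to $\Or\cap\n_1$ and $\Or\cap\n_4$. For $A_1$ in $F_4$ or $G_2$, all components are singular. For $\widetilde A_1$ in $G_2$, both components are smooth.
\end{theorem}

Part (a) is contained in Theorem B. In (d) and (e) the group $Z(u)$ is connected, so we may argue with orbital varieties.

\subsection{Proof of Theorem \ref{main}.(b)}\label{typeC}

Take $u=u_D$. The $Z(u)^\circ$-orbit of the standard flag is open in $\B_u$, and we let $\K_D$ be its closure. The tensor $u$ defines a nondegenerate quadratic form $q$ on $I=\im u$, and the component group of the centralizer of $u$ in $Sp(E)$ is $O(q)/SO(q)$. If $D$ contains a $\p$, the sign change at this position fixes $u$ and the flag and has determinant $-1$ on $I$. In that case $\K_D$ is $Z(u)$-stable, so it is smooth exactly when $\V_D$ is. In even rank, a point of $\widetilde\Or$ is an element $x\in\Or$ with one of the two families of maximal isotropic subspaces of $\im x$.

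\begin{lemma}\label{reduce}
(i) Replacing $D$ by its reduction does not affect the smoothness of $\K_D$. \\
(ii) Let $D'$ be obtained from $D$ by erasing some letters $0,\p$ and some matched pairs. If $\K_D$ (resp. $\V_D$) is smooth, then so is $\K_{D'}$ (resp. $\V_{D'}$).
\end{lemma}

\begin{proof}
(i) If $D$ begins with a parenthesis, $F_1$ is a $q$-isotropic line of $I$. Its $Z(u)^\circ$-orbit is closed, so its stabilizer is parabolic, hence connected. Thus $\K_D$ is a homogeneous bundle over this orbit, with irreducible fiber. By maximality of $\K_D$, the fiber is a component of the Springer fiber of the map induced by $u$ on $F_1^\perp/F_1$. It contains the standard flag, so it is the component given by one step of the reduction.

(ii) Let $D''$ be the erased diagram and let $\sigma$ be the sign change at its positions. It fixes $u$ and the standard flag, so it preserves $\K_D$. The fixed locus $\K_D^\sigma$ is smooth, and it contains the component $\K_{D'}\times\K_{D''}$ of $\B_u^\sigma$. So this product is smooth. The argument for $\V_D$ is the same.
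\end{proof}

\begin{lemma}\label{five}
The orbital varieties $\V_D$ for $D=0N_1$, $N_1N_1$, $\p N_1\p$, and the components $\K_D$ for $D=0N_1N_1$, $00N_2$, are singular.
\end{lemma}

\begin{proof}
For $D=0N_1$, the variety $\V_D$ contains all products $ab$ of independent vectors $a\in F_2$, $b\in F_2^\perp$. Apply Lemma \ref{lines} to the lines $v_1(v_2+tv_3)$ and $v_2(v_1+tv_{-3})$.

For $D=\p N_1\p$, put $x=v_1v_4+v_2v_3$. Acting separately on the indices $1,4$ and $2,3$, we see that $\V_D$ contains $x+\C v_2v_{-3}$ and $x+\C v_4^2$. By (F3) it is stable under the permutation $(12)(34)$, so it contains $x+\C v_3^2$. Apply Lemma \ref{lines} to $\eps_2+\eps_3=(\eps_2-\eps_3)+2\eps_3$.

For $D=N_1N_1$ or $0N_1N_1$, let $r=1$ or $2$ respectively. Consider the elements $ab+a'b'$ of rank four such that
\[a\in F_r,\quad b\in F_r^\perp,\quad a'\in F_{r+2},\quad b'\in F_{r+2}^\perp,\quad b\perp a',b',\]
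and $a',b'$ are independent modulo $F_r$. They form an irreducible family in $\Or\cap\n$ containing $u_D$, which lifts to $\widetilde\Or$ by means of the plane $\langle a,a'\rangle$. Hence the family lies in $\V_D$, and its lift lies in one component $\widetilde\V_D$ above $\V_D$.

If $r=1$, the family contains $u_D$ and $v_1v_3+v_2v_4$. These are the two terms of a splitting, with $(a_1,\ldots,a_4)=(\eps_1,\eps_2,-\eps_4,-\eps_3)$, so Lemma \ref{split} applies.

If $r=2$, take for $(a,b,a',b')$ the quadruples
\[(v_2,\ v_4+tv_{-3},\ v_1+sv_4,\ v_{-5})\quad\mbox{and}\quad(v_1,\ v_{-5},\ v_2+tv_3,\ v_4),\]
and let $s\to0$ in the first one. We obtain two lines of $\widetilde\V_D$ through the point $(v_2v_4+v_1v_{-5},\langle v_1,v_2\rangle)$, with directions $v_2v_{-3}$ and $v_3v_4$. Lemma \ref{lines} applies.

For $D=00N_2$, use the family $ab+a'b'$ with $a,a'\in F_4$, $b,b'\in F_4^\perp$ and $b\perp b'$. It is irreducible, since the last condition is a quadric of rank $8$. It contains the lines $v_1(v_4+tv_5)+v_2v_3$ and $v_4(v_1+tv_{-5})+v_3v_2$, lifted by $\langle v_1,v_2\rangle$ and $\langle v_4,v_3\rangle$. At $t=0$ these are transverse isotropic planes in a space of dimension four, so they belong to the same family. Lemma \ref{lines} applies again.
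\end{proof}

By Lemma \ref{reduce}.(i), we may suppose that $D$ begins with $0$ or $\p$. Assume that $\K_D$ is smooth and that $D$ contains parentheses. We use Lemmas \ref{reduce}.(ii) and \ref{five}. If $D$ contains a $\p$, it avoids $0N_1$, $N_1N_1$ and $\p N_1\p$. So it begins with $\p$, has no $0$, and equals $\p^jN_a$. If $D$ contains no $\p$, it begins with $0$ and avoids $0N_1N_1$ and $00N_2$. So it equals $0^iN_a0^j$ with $i=1$ or $a=1$.

Conversely, for each listed diagram we exhibit a smooth irreducible closed set of flags $(V_i)$ in $\B_u$ which contains the standard flag. Being $Z(u)^\circ$-stable, it equals $\K_D$.

For $0^i\p^j$, take the flags with $V_n\supset I$.

For $\p^jN_a$ with $j\geq1$, take the flags such that $V_{j+a}$ is a $q$-coisotropic subspace of $I$. This is a bundle over a connected orthogonal Grassmannian.

For $0^iN_a0^j$, consider the flags with $R\subset V_{i+a}\subset I^\perp$ for some maximal $q$-isotropic subspace $R\subset I$ in the family of $F_{i+a}\cap I$. If $a=1$, then $R$ is fixed and $V_{i+1}/R$ runs over an odd symplectic Grassmannian, which is smooth and irreducible \cite{Mi}. If $i=1$, the pairs $(R,V_{a+1})$ form a projective bundle over a spinor variety. The map $(R,V_{a+1})\mapsto V_{a+1}$ is a closed immersion, because its scheme-theoretic fibers are reduced points. Indeed, either $R=V_{a+1}\cap I$, or $V_{a+1}\subset I$ and $R$ corresponds to a prescribed one of the two isotropic lines in the nondegenerate plane $V_{a+1}/\mathrm{rad}(q|_{V_{a+1}})$. In both cases the rest of the flag is free.\qed

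\subsection{Proof of Theorem \ref{main}.(c)}

We use the method of shared orbits of Brylinski and Kostant \cite{BK}.

Let $\g=\Lambda^2E=\mathfrak{so}_{2n+1}$ and $\g'=\Lambda^2(E\oplus\C z)$, where $z$ is a unit vector orthogonal to $E$. The space $\n'=\n+F_n\wedge z$ is the nilradical of a Borel subalgebra of $\g'$. Let $\Or'$ be an orbit of type $(2^{2k+2},1^l)$, and let $\Omega$ be the open set of $x'=x+v\wedge z\in\Or'$ with $v\neq0$.

The orbit $\Or$ consists of the $x$ of rank $2k+2$ such that the quadratic form has rank one on $\im x$. For $x'\in\Omega$, the isotropic space $\im x'$ is the graph of a nonzero linear form on $\im x$, so $x\in\Or$. Conversely, each $x\in\Or$ has exactly two such isotropic graphs. If $l>0$, they are exchanged by $Z(x)$. If $l=0$, exactly one of them gives a point of $\Or'$. As the component group has order $2$ or $1$ accordingly, we get $\Omega\cong\widetilde\Or$.

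The preimage of $\n$ in $\Omega$ is $\Omega\cap\n'$. Indeed, $x'^2=0$ shows that $x^2$ is a nonzero multiple of $v\otimes v$, and this operator strictly lowers the standard flag only if $v\in F_n$. By (F2), the components of $\B_u$ correspond to the nonempty sets $\V'\cap\Omega$.

The Borel orbit of $z$ spans the orthogonal of $F_n$ in $E\oplus\C z$. So the Borel orbit of $e_\Gamma$ misses $\Omega$ exactly when $\im e_\Gamma\subset F_n$, that is, when $\Gamma\subset\{\eps_i+\eps_j:i<j\leq n\}$. Such a $\Gamma$ has a splitting using the index $n+1$, so every $\V'$ meets $\Omega$. The criterion now follows from Theorem B.

For $\widetilde A_1$ in $F_4$, the projection $\mathfrak e_6\to\mathfrak f_4$ identifies $\widetilde\Or$ with the open subset $\Omega$ of the minimal orbit of $E_6$ lying over $\Or$ \cite{BK}. A root vector $e_\gamma$ lies in $\Omega$ exactly when $\gamma$ is not fixed by the diagram automorphism. The six orbital varieties $\V'_i$, the closures of the Borel orbits of the $e_{\alpha_i}$, all meet $\Omega$. They account for all $4+2$ components of $\B_u$. Here $m(\{\gamma\},\V'_i)$ is the coefficient of $\alpha_i$ in $\gamma$. So $\V'_1$ and $\V'_6$ are smooth, and $\V'_2$ is singular only along $\C^*e_\theta$, which misses $\Omega$. The roots with coefficients $(1,1,2,2,1,1)$ and $(1,1,1,2,2,1)$ give singular points of $\V'_3,\V'_4,\V'_5$ in $\Omega$.\qed

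\subsection{Proof of Theorem \ref{main}.(d)}

Besides $A_1,A_2,A_3$, two types of stars occur. In $\mathfrak{so}_{2n+1}$ we meet $B_2$ with its minimal orbit, which has a single orbital variety. In the other cases we meet $D_4$. A star of type $D_4$ contains three roots of $\Gamma$, which we call a {\em triple}. It contains one further positive root orthogonal to them, the {\em fourth root}. The half-sum of these four roots is a root.

\begin{lemma}\label{D4}
Let $\V$ be smooth, and consider a triple in $\Gamma\in\Sigma(\V)$, with fourth root $\delta$. None of these four roots is the highest root of the star, and exchanging a root of the triple for $\delta$ gives an element of $\Sigma(\V)$.
\end{lemma}

\begin{proof}
The orbit $(3,2,2,1)$ of $\mathfrak{so}_8=\Lambda^2E$ has two orbital varieties, of dimension $8$. One is $\V_\theta=\Or\cap\n_2$. The other is the closure $\V_1$ of $B(e_{\alpha_1}+e_{\alpha_3}+e_{\alpha_4})$. The positive roots fall into three orthogonal quadruples. The variety $\V_\theta$ contains no triple from $\{\alpha_1,\alpha_3,\alpha_4,\theta\}$ and all triples from the other two. By Lemma \ref{fixed}, it is enough to show that $\V_1$ is singular.

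Let $(y,y')$ be an orthonormal basis of $\langle v_4,v_{-4}\rangle$. Consider
\[x_\pm(t)=v_1\wedge(y+tv_{-2})+(v_2\pm ty')\wedge v_3\in\n.\]
These elements have rank four, and the quadratic form has rank one on their images, so they lie in the orbit. For $t\neq0$ they are not in $\n_2$, so both lines lie in $\V_1$. By (F3), $\V_1$ is stable under the group $SL_2$ of $\alpha_2$, which fixes $x=x_\pm(0)$. Thus $T_x\V_1$ contains
\[v_1\wedge v_{-2},\quad v_1\wedge v_{-3},\quad v_2\wedge y',\quad v_3\wedge y'.\]
It also contains $T_x(Bx)=\langle v_1\wedge v_2,\,v_1\wedge v_3,\,v_1\wedge v_{\pm4},\,v_2\wedge v_3\rangle$. So $\dim T_x\V_1\geq9$.
\end{proof}

\begin{lemma}\label{compare}
In the cases of (d), if $\V$ and $\V_0$ are smooth and $\Sigma(\V)\subset\Sigma(\V_0)$, then $\V=\V_0$.
\end{lemma}

\begin{proof}
The corresponding components satisfy $\K^H\subset\K_0^H$. The Springer fiber of each star is connected and has at most two components. If it has two smooth ones, each has an $H$-fixed point outside the other. So if $\K$ meets such a fiber, then $\K$ and $\K_0$ meet it in the same single component. By $(*)$ applied to $\K_0$, we get $\K^H=\K_0^H$.

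In the notation of section \ref{proofA}, $\K$ thus meets $\K_0^\circ$ and $\K_0$ meets $\K^\circ$. So the two $P$-orbits lie in each other's closure, and they coincide. Then $\K^\circ$ and $\K_0^\circ$ are connected components of $\B_u\cap\mathcal P$ with a common point, so they are equal.
\end{proof}

{\em Orthogonal cases.} The tensor $u\in\Lambda^2E$ has rank $2k$ and defines a symplectic form on $\im u$. We have $u\in V_k\wedge V_k^\perp$, with $V_k$ isotropic, exactly when $V_k$ is a Lagrangian subspace of $\im u$ contained in $\ker u$. These subspaces form $LG(k,2k)$ in type $B$ and $LG(k-1,2k-2)$ in type $D$. The flags through them form a smooth irreducible variety of dimension $\#\Phi^+-2k(n-k)=\dim\B_u$. So $\V_0=\Or\cap\n_k$ is a smooth orbital variety.

An admissible set is supported on $k$ disjoint pairs $\{i<j\}$. Each pair carries one of the roots $\eps_i\pm\eps_j$, except that in type $D$ one pair carries both. Let $\V$ be smooth. Then membership in $\Sigma(\V)$ depends only on the pairs. This follows from Lemma \ref{fixed} for the stars $B_2$ in type $B$, and from Lemma \ref{D4} in type $D$. Let $\Gamma\in\Sigma(\V)$.

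First, no unpaired index $h$ precedes a pair $\{i<j\}$. Otherwise the splitting $\eps_h+\eps_j=(\eps_h-\eps_i)+(\eps_i+\eps_j)$ shows that $\{i,j\}$ may be replaced by $\{h,j\}$. Both terms of the splitting $\eps_h+\eps_i=(\eps_h-\eps_j)+(\eps_i+\eps_j)$ then lie in $\Sigma(\V)$, contradicting Lemma \ref{split}.

Second, there are no pairs $\{i,j\},\{i',j'\}$ with $i<j<i'<j'$. In type $D$ this follows from Lemma \ref{D4}, as $\eps_i+\eps_j$ would be the highest root of the star. In type $B$, the splitting with $(a_1,\ldots,a_4)=(\eps_i,\eps_j,\eps_{i'},\eps_{j'})$ would allow us to replace these pairs by $\{i,i'\},\{j,j'\}$. Both terms of the splitting with $(\eps_i,\eps_j,-\eps_{j'},-\eps_{i'})$ would then lie in $\Sigma(\V)$.

So the smaller elements of the pairs are $1,\ldots,k$. Hence $e_\Gamma\in\n_k$, and $\V=\V_0$ by Lemma \ref{compare}.

\medskip

{\em Exceptional cases.} Let $\V$ be smooth and $\Gamma\in\Sigma(\V)$. If $\#\Gamma=3$, then $\Gamma$ is a triple. If $\#\Gamma=4$, it is conjugate to $\{\eps_1\pm\eps_2,\,\eps_3-\eps_4,\,\eps_5-\eps_6\}$. Each three-element subset containing $\eps_1-\eps_2$ is a triple, and the fourth roots are, up to sign, $\eps_3+\eps_4$, $\eps_5+\eps_6$ and $\eps_7-\eps_8$. In $E_8$ the remaining subset is a triple too, with fourth root $\eps_7+\eps_8$. So any two roots of $\Gamma$ lie in a triple, and $\Gamma$ together with the fourth roots spans the same space as $\Phi$.

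Call $\langle\gamma,\theta^\vee\rangle$ the degree of $\gamma$. By Lemma \ref{D4}, the roots of $\Gamma$ and the fourth roots differ from $\theta$, so they have degree $0$ or $1$. The degrees of a triple and its fourth root have an even sum. Let $\nu$ be the number of roots of degree $1$ in $\Gamma$.

The value $\nu=1$ is impossible. If $\gamma$ were the root of degree $1$, then $\theta-\gamma$ would be a positive root orthogonal to $\Gamma\setminus\{\gamma\}$. By Lemma \ref{split}, we could replace $\gamma$ by $\theta$ and stay in $\Sigma(\V)$.

If $1<\nu<\#\Gamma$, some triple has degrees $1,1,0$. Its fourth root has degree $0$, and an exchange lowers $\nu$ by one. So this is impossible too.

For $\#\Gamma=4$, the value $\nu=4$ would put $\theta$ in the span of $\Gamma$, by equality in Bessel's inequality. The value $\nu=0$ would make $\theta$ orthogonal to a spanning set. So no smooth $\V$ exists.

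Let $\#\Gamma=3$ and suppose $\nu=0$. The roots of degree $1$ span the same space as $\Phi$. So there are such a root $\beta$ and a root $\gamma\in\Gamma$ which are not orthogonal. Applying $s_\gamma$ if needed, we get $\langle\beta,\gamma^\vee\rangle=-1$. Among the four roots of the quadruple, the number of those not orthogonal to $\beta$ is even. It is less than four, as $\beta$ is not in their span. After an exchange we may thus assume that $\beta$ is orthogonal to $\Gamma\setminus\{\gamma\}$. Replacing $\gamma$ by $\gamma+\beta$ gives an element of $\Sigma(\V)$ with $\nu=1$, a contradiction. Hence $\nu=3$. So $\Sigma(\V)\subset\Sigma(\V_\theta)$, and $\V=\V_\theta$ by Lemma \ref{compare}.\qed

\subsection{Proof of Theorem \ref{main}.(e)}

In $G_2$, it is shown in \cite[\S2]{FM18} that the only orbital variety of $A_1$ is singular, and that $\widetilde A_1$ has a smooth orbital variety on which the coordinate of the long simple root vanishes. The second orbital variety of $\widetilde A_1$ is $\V_\theta$.

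In $F_4$ we have $\alpha_1=\eps_2-\eps_3$, $\alpha_2=\eps_3-\eps_4$, $\alpha_3=\eps_4$, $\alpha_4=\frac12(\eps_1-\eps_2-\eps_3-\eps_4)$ and $\theta=\eps_1+\eps_2$. The orbital varieties of $A_1$ are the closures of $Be_{\alpha_1}$ and $Be_{\alpha_2}$. By (F3), the first contains the root vectors of $\eps_2-\eps_4$ and $\eps_1+\eps_4$, and the second those of $\eps_2-\eps_4$ and $\eps_3+\eps_4$. Both are singular by Lemma \ref{split}.

Now let $\Or=A_1+\widetilde A_1$. It has dimension $28$ and nine orbital varieties. One is $\V_\theta=\Or\cap\n_1$. The algebra $\n_4$ is the sum of the spin and vector modules of $\mathfrak{so}_7$. Its elements with non-isotropic spinor part form its intersection with the Richardson orbit $\widetilde A_2$. Those with zero spinor part lie in the closure of $\widetilde A_1$. The remaining ones form a smooth irreducible variety of dimension $14$. A generic point of this variety lies in an orbit of dimension at least $28$ in the boundary of $\widetilde A_2$, hence in $\Or$. So $\Or\cap\n_4$ is open in it, and is a second smooth orbital variety.

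By (F4) we get seven more orbital varieties: three from the standard Levi subalgebra $B_3$, three from $C_3$, and one from $\{\alpha_1,\alpha_4\}$. Their projections to $B_3$ and $C_3$ distinguish them. They contain $e_\Gamma$ for the following sets $\Gamma$ respectively:
\begin{gather*}
\{\alpha_1,\alpha_3\},\quad\{\eps_2+\eps_3,\alpha_3\},\quad\{\alpha_2,\eps_2\};\\
\{\alpha_2,\alpha_4\},\quad\{\eps_1-\eps_2,\alpha_3\},\quad\{\alpha_2,\alpha_2+2\alpha_3+\alpha_4\};\qquad\{\alpha_1,\alpha_4\}.
\end{gather*}
For $C_3$, this is read on the diagrams $N_1\p$, $\p N_1$, $\p^3$. For $B_3$, the second set lies in the orbital variety open in the nilradical attached to $\alpha_3$. The first and third lie in two other, distinct, orbital varieties, because two adjacent simple coordinates of a spherical element cannot both be nonzero. It remains to show that these seven varieties are singular.

For a long root $\gamma$, the centralizer of the corresponding $\mathfrak{sl}_2$ is an $\mathfrak{sp}_6$. Suppose that $\eta$ is its middle simple root and $\{\gamma,\eta\}\in\Sigma(\V)$. Then $\V$ contains $e_\gamma+\V_{0N_1}$, so it is singular by Lemma \ref{lines}, applied to the two lines found in Lemma \ref{five}. This covers $\{\alpha_1,\alpha_4\}$, where the simple roots are $\eps_4,\alpha_4,\eps_2+\eps_3$. It also covers $\{\theta,\alpha_3\}$. The long roots orthogonal to $\alpha_3$ form a system $A_3$ with highest root $\theta$, whose root subgroups fix $e_{\alpha_3}$. So $\{\gamma,\alpha_3\}\in\Sigma(\V)$ implies $\{\theta,\alpha_3\}\in\Sigma(\V)$, which settles the three sets containing $\alpha_3$.

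Finally, let $\{\alpha_2,\eta\}\in\Sigma(\V)$. Degenerating $\eta$ to the highest short root of the $\mathfrak{sp}_6$ attached to $\alpha_2$, we get $\{\alpha_2,\eps_1\}\in\Sigma(\V)$. The coordinates of $\alpha_1$ and $\alpha_3$ vanish on $\V$. By (F3), $\Sigma(\V)$ therefore contains $\{\eps_2-\eps_4,\eps_1\}$ and $\{\eps_3+\eps_4,\eps_1\}$. These are the terms of a splitting of $\{\eps_2+\eps_3,\eps_1\}$, so $\V$ is singular.\qed

\end{document}
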